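\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}

\begin{document}

\title[$6j$-symbols by divisibility]
{$6j$-symbols by divisibility\\ (trigonometric and elliptic)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren showed that the transition coefficients between two natural bases
of theta functions are elliptic $6j$-symbols, by expressing them as
${}_{12}V_{11}$ sums. We give a short, self-contained proof of his formula,
including the trigonometric case. The coefficients of the underlying binomial
theorem are found by noticing common factors in the values of a single
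product. No recurrence, difference operator, addition formula or summation
theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Elliptic $6j$-symbols were constructed in the 1980's by Date et al.\ \cite{d},
as solutions of the Yang--Baxter equation. Frenkel and Turaev \cite{ft}
recognized them as series of a new kind, now denoted ${}_{12}V_{11}$. Once the
integrality conditions on their parameters are dropped, they become the
biorthogonal rational functions of Spiridonov and Zhedanov \cite{sz}, whose
trigonometric limit is Wilson's system of ${}_{10}W_9$ functions \cite{w}.

Rosengren \cite{r} discovered that all these functions come from a change of
basis. With $h_k(z;a)$ the elliptic Askey--Wilson monomials, he considered the
expansion
\begin{equation}\label{R}
h_k(z;a)\,h_{N-k}(z;b)=\sum_{l=0}^N R_k^l\,h_l(z;c)\,h_{N-l}(z;d),
\qquad 0\le k\le N.
\end{equation}
His main result \cite[\S 3 and Theorem 5.1]{r}, see also \cite[\S 2.5]{r2},
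gives $R_k^l$ as an explicit multiple of a ${}_{12}V_{11}$ sum. It follows
quickly from the special case $k=N$, a generalized binomial theorem. The
difficulty lies in that special case, which is equivalent to the
Frenkel--Turaev summation, or to Jackson's summation \cite{j} in the
trigonometric limit.

In \cite{r}, the addition formula for theta functions is used to derive a
Pascal-type recurrence for the binomial coefficients. The solution is then
guessed, and checked by a second use of the addition formula. Ito and Noumi
\cite[Theorem 2.1]{in2} prove a more general result, again by verifying a
recurrence. The guess can be avoided with the difference operators of Rains
\cite{ra}, and the shortest such proof known to us is Schlosser's \cite{s}.
It requires introducing the operator, computing its action by the addition
formula, and iterating this to get a Taylor theorem.

Our purpose is to show that these tools can be dispensed with. The $k$th
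coefficient of a function $f$ in the basis $h_k(z;b)h_{n-k}(z;c)$ is a linear
combination of $f(b),\dots,f(q^kb)$. It is also a linear combination of
$f(c),\dots,f(q^{n-k}c)$. For $f=h_n(\,\cdot\,;a)$, the values in each list
have a visible common factor, and the two factors together account for the
whole dependence on $a$. The remaining constant is found by choosing $a$ so
that only one value in the first list is non-zero.

The passage from the binomial theorem to \eqref{R} is taken from \cite{r}; we
supply the simplification of the resulting sum, which is omitted there. The
new part is the divisibility argument. We have not seen it in the literature,
but its ingredients have precedents. Successive evaluation at a geometric
progression appears in \cite[Lemma 3.1]{r}. Ito and Noumi \cite[\S 2]{in1} use
the same triangular system to show that expansion coefficients are theta
functions of the parameters. Two complementary families of vanishing
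conditions characterize the interpolation functions of Rains \cite{ra} and of
Coskun and Gustafson \cite{cg}. Finally, it is classical to identify a theta
function from its zeros and one value.

Section \ref{sp} fixes the notation and illustrates the idea on the ordinary
binomial theorem. Section \ref{sm} contains the proof, for the trigonometric
and elliptic cases together.

\section{Preliminaries}\label{sp}

\subsection{Notation}

Let $|p|<1$ and $q\in\C^*=\C\setminus\{0\}$. The function
$$\theta(x)=\prod_{j=0}^\infty(1-p^jx)(1-p^{j+1}/x)$$
is holomorphic on $\C^*$, with simple zeros on $p^{\Z}$ and no others. In the
trigonometric case $p=0$ we have $\theta(x)=1-x$, and $p^{\Z}$ means $\{1\}$.
All that we need from the theory of theta functions is the pair of identities
\begin{equation}\label{th}
\theta(1/x)=-\theta(x)/x,\qquad \theta(px)=-\theta(x)/x\quad(p\ne0),
\end{equation}
both immediate from the product, and Liouville's theorem: if $p\neq 0$, a
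holomorphic function on $\C^*$ that is invariant under $x\mapsto px$ is
constant.

We use ascending and descending factorials
$$(u)_j=\theta(u)\theta(qu)\dotsm\theta(q^{j-1}u),\qquad
[u]_j=\theta(u/q)\theta(u/q^2)\dotsm\theta(u/q^j).$$
Several arguments indicate a product, as in $(u,v)_j=(u)_j(v)_j$. By
\eqref{th},
\begin{equation}\label{rev}
[u]_j=(q^{-j}u)_j=(-u)^jq^{-j(j+1)/2}(q/u)_j.
\end{equation}
The very-well-poised series is
$${}_{12}V_{11}(\la;t_1,\dots,t_7)=\sum_{j\ge0}
\frac{\theta(q^{2j}\la)}{\theta(\la)}
\frac{(\la,t_1,\dots,t_7)_j}{(q,q\la/t_1,\dots,q\la/t_7)_j}\,q^j,$$
where the sum stops at the least $j$ such that some $t_i$ equals $q^{-j}$. For
$p=0$ this is ${}_{10}W_9(\la;t_1,\dots,t_7;q,q)$.

The Askey--Wilson monomials are $h_n(z;a)=(az,a/z)_n$. (In \cite{r} they are
written as functions of $z+1/z$.) Clearly,
\begin{equation}\label{hm}
h_{m+n}(z;a)=h_m(z;a)\,h_n(z;q^ma).
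\end{equation}
For $p\neq0$, let $W_n$ be the space of holomorphic functions on $\C^*$ with
$f(1/z)=f(z)$ and $f(pz)=(pz^2)^{-n}f(z)$. For $p=0$, let it be the space of
polynomials in $z+1/z$ of degree at most $n$. In both cases, $W_n$ contains
all products $h_k(z;a)h_{n-k}(z;b)$, by \eqref{th}.

A set of parameters in $\C^*$ is called \emph{generic} if no non-trivial
Laurent monomial in them belongs to $p^{\Z}$. This restriction is relaxed in
Remark \ref{gen}.

\subsection{An example: the binomial theorem}

The following model case is not needed later, but it shows the mechanism. Let
$b\neq c$ and write
$$(x-a)^n=\sum_{k=0}^nC_k(a)\,(x-b)^k(x-c)^{n-k}.$$
Then $C_k(a)$ is a linear combination of the derivatives of $(x-a)^n$ at $x=b$
of order at most $k$. Each of these is divisible by $(a-b)^{n-k}$. By symmetry,
$C_k(a)$ is also divisible by $(a-c)^k$. Its degree is at most $n$, so it is a
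constant times $(a-b)^{n-k}(a-c)^k$. Below, values at $b,qb,q^2b,\dots$ take
the place of derivatives at $b$.

\section{Trigonometric and elliptic $6j$-symbols}\label{sm}

We first show that the expansions exist, and record which values of a function
determine a given coefficient.

\begin{lemma}\label{tri}
Let $b,c,q$ be generic and put $e_k(z)=h_k(z;b)h_{n-k}(z;c)$. Every $f\in W_n$
has a unique expansion $f=\sum_{k=0}^nf_ke_k$. Moreover,
\begin{equation}\label{fk}
f_k=\frac{f(q^kb)}{e_k(q^kb)}+\sum_{i=0}^{k-1}\mu_{ki}\,f(q^ib),
\end{equation}
where the numbers $\mu_{ki}$ do not depend on $f$.
\end{lemma}

\begin{proof}
We have $e_k(q^ib)=0$ for $i<k$, while $e_k(q^kb)\ne0$. Hence the system
$$f(q^ib)=\sum_{k=0}^nf_k\,e_k(q^ib),\qquad 0\le i\le n,$$
is triangular, with a unique solution, of the form \eqref{fk}. For this
solution, $g=f-\sum_kf_ke_k$ lies in $W_n$ and vanishes at $b,qb,\dots,q^nb$.
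If $p=0$, then $g=0$ by its degree. If $p\ne0$, then $g$ vanishes on
$(q^ib)^{\pm1}p^{\Z}$ for $0\le i<n$, that is, at all zeros of $h_n(z;b)$.
These are simple, so $g(z)/h_n(z;b)$ is holomorphic. It is invariant under
$z\mapsto pz$, hence constant, and it vanishes at $z=q^nb$.
\end{proof}

We can now read off the generalized binomial theorem.

\begin{proposition}\label{bin}
Let $b,c,q$ be generic and $a\in\C^*$. Then
$$h_n(z;a)=\sum_{k=0}^nC_k^n(a,b,c)\,h_k(z;b)\,h_{n-k}(z;c),$$
where
\begin{equation}\label{C}
C_k^n(a,b,c)=\frac{[1]_n}{[1]_k[1]_{n-k}}\,
\frac{(a/b,q^kab)_{n-k}\,(a/c,q^{n-k}ac)_k}
{(q^{k-n}b/c)_k\,(q^{-k}c/b)_{n-k}\,(bc)_n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $C(a)$ be the coefficient of $e_k$ in $h_n(\,\cdot\,;a)$. By \eqref{fk}, it
is a linear combination, with coefficients independent of $a$, of the products
\begin{equation}\label{val}
h_n(q^ib;a)=(q^{-i}a/b,\,q^iab)_n,\qquad 0\le i\le k.
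\end{equation}
Each of them contains the factor
$$P(a)=(a/b,\,q^kab)_{n-k},$$
so $P$ divides $C$. Interchanging $b$ with $c$ and $k$ with $n-k$ leaves $e_k$
unchanged. Hence $C$ is also divisible by
$$Q(a)=(a/c,\,q^{n-k}ac)_k.$$
Since $P$ and $Q$ have no common zero, $PQ$ divides $C$.

The quotient is constant. For $p=0$, this is because $C$ is a polynomial of
degree at most $2n$ and $PQ$ has degree $2n$. For $p\neq0$, note that $PQ$ and
each product \eqref{val} have the form $\theta(t_1a)\dotsm\theta(t_{2n}a)$ with
$t_1\dotsm t_{2n}=q^{n(n-1)}$. By \eqref{th}, they all acquire the same factor
under $a\mapsto pa$, so Liouville's theorem applies to $C/PQ$.

To find the constant, take $a=q^{k-n}b$. Then \eqref{val} vanishes for $i<k$,
and \eqref{fk} reduces to its first term. Thus
$$\frac{C}{PQ}=
\frac{(q^{-n},q^{2k-n}b^2)_n}
{(q^{-k},q^kb^2)_k\,(q^{-k}c/b,q^kbc)_{n-k}}\cdot
\frac{1}{(q^{k-n},q^{2k-n}b^2)_{n-k}\,(q^{k-n}b/c,bc)_k}.$$
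The factors involving $b^2$ cancel, and $(bc)_k(q^kbc)_{n-k}=(bc)_n$. Since
$(q^{-m})_m=[1]_m$, this is \eqref{C}.
\end{proof}

\begin{remark}
The case $n=1$ of Proposition \ref{bin} is the addition formula for theta
functions, and the general case is the Frenkel--Turaev summation. Both are
thus consequences of the argument, and neither was used in it.
\end{remark}

Following \cite{r}, we change the two parameters in \eqref{R} one at a time.
Put
$$A_j=C_j^k(a,c,q^{N-k}b),\qquad B_j^l=C_{l-j}^{N-j}(b,q^jc,d).$$
Proposition \ref{bin} and \eqref{hm} give
\begin{align*}
h_k(z;a)h_{N-k}(z;b)&=\sum_{j=0}^kA_j\,h_j(z;c)h_{N-j}(z;b),\\
h_j(z;c)h_{N-j}(z;b)&=\sum_{l=j}^NB_j^l\,h_l(z;c)h_{N-l}(z;d).
\end{align*}
Hence \eqref{R} holds with
\begin{equation}\label{AB}
R_k^l=\sum_{j=0}^{\min(k,l)}A_jB_j^l.
\end{equation}
In standard notation, this is Rosengren's theorem.

\begin{theorem}\label{main}
Let $0\leq|p|<1$ and let $a,b,c,d,q$ be generic. Then there are unique numbers
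$R_k^l$ satisfying \eqref{R}, namely,
\begin{align*}
R_k^l&=q^{l(l-N)}\frac{(q)_N}{(q)_l(q)_{N-l}}\,
\frac{(ac,a/c)_k\,(q^{N-l}bd,b/d)_l\,(b/c)_{N-k}\,(b/c)_{N-l}\,(bc)_{N-k}}
{(q^{l-N}c/d)_l\,(q^{-l}d/c)_{N-l}\,(cd)_N\,(b/c)_N\,(bc)_l}\\
&\quad\times{}_{12}V_{11}\bigl(q^{-N}c/b;\,q^{-k},q^{-l},q^{k-N}a/b,
q^{l-N}c/d,cd,q^{1-N}/ab,qc/b\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Existence and uniqueness are given by Lemma \ref{tri}, so we only have to write
out \eqref{AB}. With $\la=q^{-N}c/b$, formula \eqref{C} reads
\begin{align*}
A_j&=\frac{[1]_k}{[1]_j[1]_{k-j}}\,
\frac{(a/c,q^jac)_{k-j}\,(q^{k-N}a/b,q^{N-j}ab)_j}
{(q^j\la)_j\,(q^{-k-j}/\la)_{k-j}\,(q^{N-k}bc)_k},\\
B_j^l&=\frac{[1]_{N-j}}{[1]_{l-j}[1]_{N-l}}\,
\frac{(q^{-j}b/c,q^lbc)_{N-l}\,(b/d,q^{N-l}bd)_{l-j}}
{(q^{j+l-N}c/d)_{l-j}\,(q^{-l}d/c)_{N-l}\,(q^jcd)_{N-j}}.
\end{align*}
The term $A_0B_0^l$ is the factor in front of the ${}_{12}V_{11}$. To see this,
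apply \eqref{rev} to the symbols $[1]_m$, and use
$(q^mu)_{N-m}=(u)_N/(u)_m$ for $u=b/c$ and $u=bc$.

Cancelling the factors shared with the term $j=0$, we get
\begin{align*}
\frac{A_j}{A_0}&=\frac{(\la,q^{-k},q^{k-N}a/b)_j}{(ac)_j\,(\la)_{2j}}\cdot
\frac{[q^Nab]_j\,[1/\la]_{2j}}{[1,\,q^ka/c,\,q^{-k}/\la]_j},\\
\frac{B_j^l}{B_0^l}&=\frac{(q^{-l},q^{l-N}c/d,cd)_j}{(q^{-N})_j}\cdot
\frac{[b/c]_j}{[q^lb/d,\,q^Nbd,\,q^{-l}/\la]_j}.
\end{align*}
Multiply these and reverse each descending factorial by \eqref{rev}. The
monomials that appear combine to
$$\frac{(q^Nab^2/c\la^2)^j\,q^{-j(j+1)-j(2j+1)}}
{(q^Nab^2/c\la^2)^j\,q^{-3j(j+1)}}=q^j.$$
Since $(q\la)_{2j}/(\la)_{2j}=\theta(q^{2j}\la)/\theta(\la)$, the product is
$$\frac{\theta(q^{2j}\la)}{\theta(\la)}\,
\frac{(\la,q^{-k},q^{-l},q^{k-N}a/b,q^{l-N}c/d,cd,q^{1-N}/ab,qc/b)_j}
{(q,q^{k+1}\la,q^{l+1}\la,q^{1-k}c/a,q^{1-l}d/b,q^{1-N}/bd,ac,q^{-N})_j}\,q^j,$$
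which is the $j$th term of the stated series.
\end{proof}

\begin{remark}\label{gen}
Generic parameters are dense. By continuity, \eqref{R} therefore holds with
the coefficients of Theorem \ref{main} whenever none of their denominators
vanishes. The triangular system of Lemma \ref{tri} shows that they are unique
whenever $h_l(q^lc;c)h_{N-l}(q^lc;d)\neq0$ for $0\le l\le N$. For given $N$,
only finitely many monomials in the parameters thus need to avoid $p^{\Z}$.
\end{remark}

\end{document}
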